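# A short proof of the a priori tan Θ theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one part of the spectrum of a self-adjoint operator lies in a finite gap of the rest, at distance $d$ from it. The a priori $\tan\Theta$ theorem says that an off-diagonal perturbation $V$ with $\|V\|<\sqrt2\,d$ rotates the corresponding spectral subspace by at most $\arctan(\|V\|/d)$. We give a short, self-contained proof for the whole range of $\|V\|$, allowing unbounded operators. It uses only the spectral theorem and elementary Hilbert space geometry.

## 1. Introduction

Write $E_T$ for the spectral measure of a self-adjoint operator $T$, and $P^\perp=I-P$ for an orthogonal projection $P$. A *finite gap* of a closed set $\sigma\subset\mathbb R$ is a bounded component of $\mathbb R\setminus\sigma$. We prove the following result of Albeverio and Motovilov [1, Theorem 1].

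**Theorem 1.** *Let $A$ be a possibly unbounded self-adjoint operator in a Hilbert space. Suppose that its spectrum is the union of two nonempty closed sets $\sigma_0$ and $\sigma_1$, and that $\sigma_0$ lies in a finite gap $\Delta$ of $\sigma_1$. Put $d=\operatorname{dist}(\sigma_0,\sigma_1)$ and $P=E_A(\sigma_0)$.*

*Let $V$ be bounded, self-adjoint and off-diagonal, that is, $PVP=P^\perp VP^\perp=0$. Put $L=A+V$ on $\operatorname{Dom}A$, $\omega_0=\operatorname{spec}(L)\cap\Delta$, and $Q=E_L(\omega_0)=E_L(\Delta)$. If $\|V\|<\sqrt2\,d$, then*

$$
\|P-Q\|\le \sin\Big(\arctan\frac{\|V\|}{d}\Big)<\sqrt{\tfrac23}.
$$

### Previous proofs

Motovilov and Selin [8] proved the theorem for $\|V\|<d$. Albeverio, Motovilov and Selin [2] proved a version for eigenvectors. The proof of the full theorem in [1] has four parts.

1. By Kostrykin, Makarov and Motovilov [6], $\operatorname{Ran}Q$ is the graph of a bounded solution $X$ of an operator Riccati equation. This rests on the Virozub–Matsaev factorization theorem.
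2. For $\|V\|^2<d(|\Delta|-d)$, a bound depending on $|\Delta|$ is taken from [8].
3. For larger $\|V\|$, identities for eigenvectors of $|X|$ lead to a maximization problem. The resulting piecewise bound is then maximized over $|\Delta|$.
4. Finite-rank truncation and strong resolvent convergence remove the assumption that $\|X\|$ is an eigenvalue of $|X|$.

Motovilov [7] later gave a simpler proof of part 2, still using parts 1 and 4. The combination of [6], [1] and [7] is the simplest earlier proof that I know. The recent paper [3] also refers to [1, 7, 8] for the theorem.

### What is new

The contribution is the proof in Section 2, which uses no result from perturbation theory. It rests on three simplifications.

* **A different case distinction.** We center the gap at $0$, take a unit vector $x\in\operatorname{Ran}Q$ farthest from $\operatorname{Ran}P$, and compare $\|Lx\|$ with $\|AP\|$. One case is settled by the triangle inequality and the other by two lines of algebra. The bound of [7, 8] is not needed, and no function has to be maximized.
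* **Working inside the spectral subspace.** The identity we need is the first-order condition for $x$, tested against $L^2x$. It holds asymptotically along any minimizing sequence. This removes the Riccati equation, the polar decomposition and the truncation.
* **A positivity argument in place of factorization.** A scalar integral shows that $\operatorname{Ran}P\cap\operatorname{Ker}Q=\{0\}$. This removes the need for the graph theorem of [6].

Several ingredients have antecedents, though all are proved here. Inequality (4) is a one-vector form of the a posteriori $\tan\Theta$ estimate [4, 6]. Relations (7) and (9) correspond to relations obtained through the Riccati equation in [1, Lemma 2.2 and the proof of Theorem 3.2]; see also [2]. The Schur complement estimate in Step 2 occurs in [6, proof of Theorem 3.2]. Step 3 is standard; compare [5, Theorem I.6.34].

Sections 3 and 4 are not needed for Theorem 1. They show that the same inequalities give the persistence of the spectral gaps and the finer bound of [1, Theorem 4.1].

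## 2. Proof of Theorem 1

Shift $A$ so that $\Delta=(-\gamma,\gamma)$, and put

$$
a=\gamma-d\ge0,\qquad v=\|V\|,\qquad k=\sin\arctan(v/d).
$$

For any vector $x$, write $x_0=Px$ and $x_1=P^\perp x$. Since $\sigma_0\subset[-a,a]$, we have $\operatorname{Ran}P\subset\operatorname{Dom}A$. The operator $A$ preserves the two components and $V$ interchanges them. Thus, for $x\in\operatorname{Dom}A$,

$$
\|Ax_0\|\le a\|x_0\|,\qquad \|Ax_1\|\ge\gamma\|x_1\|, \tag{1}
$$

$$
(Lx)_0=Ax_0+Vx_1,\qquad (Lx)_1=Ax_1+Vx_0. \tag{2}
$$

### Step 1: $\|P^\perp Q\|\le k$

Let $K\subset\Delta$ be compact, with $M=\operatorname{Ran}E_L(K)\ne\{0\}$. Then $M\subset\operatorname{Dom}L$, $LM\subset M$ and $\|L|_M\|<\gamma$. Define $\theta\in[0,\pi/2]$ by

$$
c=\cos\theta=\inf\{\|x_0\|:x\in M,\ \|x\|=1\},\qquad s=\sin\theta .
$$

Then

$$
\|y_0\|\ge c\|y\|,\qquad \|y_1\|\le s\|y\|\qquad(y\in M). \tag{3}
$$

It suffices to prove $sd\le cv$. Indeed, this gives $\|P^\perp E_L(K)\|\le k$, and $E_L([-\rho,\rho])\to Q$ strongly as $\rho\uparrow\gamma$.

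Let $x$ run through a sequence of unit vectors in $M$ with $\|x_0\|\to c$, and hence $\|x_1\|\to s$. Passing to a subsequence, we may assume that

$$
\|Lx\|\to r<\gamma,\qquad \|Vx_1\|\to b .
$$

Apply (3) to $y=Lx$. By (1), (2) and the triangle inequality, we obtain in the limit

$$
s\gamma-cv\le sr, \tag{4}
$$

$$
cr\le ca+b. \tag{5}
$$

By (3), the bounded form $q(y,z)=\langle Py,z\rangle-c^2\langle y,z\rangle$ is nonnegative on $M$. Since $q(x,x)\to0$ and the vectors $L^2x\in M$ are bounded, the Cauchy–Schwarz inequality gives $q(x,L^2x)\to0$. That is,

$$
\langle Lx_0,Lx\rangle=c^2\|Lx\|^2+o(1). \tag{6}
$$

Expanding $\|Lx-Lx_0\|^2$, we get

$$
\|Lx_1\|^2=(s^2-c^2)\|Lx\|^2+\|Lx_0\|^2+o(1). \tag{7}
$$

Now $\|Lx_j\|^2=\|Ax_j\|^2+\|Vx_j\|^2$ for $j=0,1$, because $Ax_j\perp Vx_j$. So (1) and (7) yield

$$
s^2\gamma^2+b^2\le (s^2-c^2)r^2+c^2(a^2+v^2). \tag{8}
$$

**If $r\le a$,** then (4) gives $sd\le s(\gamma-r)\le cv$.

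**If $r>a$,** then $b^2\ge c^2(r-a)^2$ by (5), and (8) gives

$$
s^2(\gamma^2-r^2)\le c^2\big(v^2-2r(r-a)\big). \tag{9}
$$

Since $v^2/d^2\le2$ and $d^2+ar\le(d+a)\gamma=\gamma^2$,

$$
v^2-2r(r-a)\le\frac{v^2}{d^2}\big(d^2-r(r-a)\big)\le\frac{v^2}{d^2}(\gamma^2-r^2).
$$

Insert this in (9) and cancel $\gamma^2-r^2>0$. Again $sd\le cv$.

### Step 2: $\operatorname{Ran}P\cap\operatorname{Ker}Q=\{0\}$

Suppose that $Pu=u$ and $Qu=0$. Then the measure $\mu=\langle E_L(\cdot)u,u\rangle$ is carried by $\{|t|\ge\gamma\}$. Since $v^2<2d^2\le2\gamma d$, we can choose $\lambda\in(0,\gamma)$ so close to $\gamma$ that

$$
v^2\le(\lambda-a)(\gamma+\lambda).
$$

The vector $f=\int_{|t|\ge\gamma}(t-\lambda)^{-1}\,dE_L(t)u$ lies in $\operatorname{Dom}L$ and solves $(L-\lambda)f=u$. In components,

$$
(A-\lambda)f_0+Vf_1=u,\qquad f_1=-(A_1-\lambda)^{-1}Vf_0,
$$

where $A_1$ is the part of $A$ in $\operatorname{Ran}P^\perp$. The spectrum of $A_1$ avoids $(-\gamma,\gamma)$, so $(A_1-\lambda)^{-1}\ge-(\gamma+\lambda)^{-1}$. Hence

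$$
\begin{aligned}
\int\frac{d\mu(t)}{t-\lambda}=\langle u,f_0\rangle
&=\langle(A-\lambda)f_0,f_0\rangle-\langle(A_1-\lambda)^{-1}Vf_0,Vf_0\rangle\\
&\le\Big(a-\lambda+\frac{v^2}{\gamma+\lambda}\Big)\|f_0\|^2\le0 .
\end{aligned}
$$

The same argument for $-A$ and $-V$ gives $\int(-t-\lambda)^{-1}d\mu(t)\le0$. Adding the two inequalities,

$$
\int\frac{2\lambda}{t^2-\lambda^2}\,d\mu(t)\le0 .
$$

The integrand is positive for $|t|\ge\gamma$. Therefore $\mu=0$, and so $u=0$.

### Step 3: Conclusion

By Step 1, the map $P:\operatorname{Ran}Q\to\operatorname{Ran}P$ is bounded below by $\sqrt{1-k^2}>0$. Its adjoint $Q:\operatorname{Ran}P\to\operatorname{Ran}Q$ is injective by Step 2. The map is therefore invertible, and its adjoint has the same lower bound. This means that $\|PQ^\perp\|=\|Q^\perp P\|\le k$.

Finally, $P-Q=PQ^\perp-P^\perp Q$, so for every vector $y$,

$$
\|(P-Q)y\|^2=\|PQ^\perp y\|^2+\|P^\perp Qy\|^2\le k^2\|Q^\perp y\|^2+k^2\|Qy\|^2=k^2\|y\|^2 .
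$$

Since $k^2=v^2/(d^2+v^2)<2/3$, Theorem 1 is proved. ∎

## 3. Two remarks

**The gaps stay open.** This result of [6] was not used above, and it follows from (9). As $r<\gamma$, inequality (9) forces $c>0$ and $2r(r-a)\le v^2$. Given $\lambda\in\omega_0$ with $|\lambda|>a$, take $K=[\lambda-\varepsilon,\lambda+\varepsilon]$ with $\varepsilon$ small. Then $r$ is within $\varepsilon$ of $|\lambda|$. Letting $\varepsilon\to0$ gives

$$
2|\lambda|(|\lambda|-a)\le v^2<2\gamma(\gamma-a).
$$

Thus $\omega_0$ is a compact subset of $\Delta$.

**The bound is sharp** [2, Example 2.4]. Take

$$
A=\begin{pmatrix}0&0&0\\0&-d&0\\0&0&d\end{pmatrix},\qquad
V=\frac v{\sqrt2}\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix},\qquad \sigma_0=\{0\}.
$$

The eigenvalues of $L$ are $0$ and $\pm\sqrt{d^2+v^2}$. Its kernel is spanned by $(\sqrt2\,d,\,v,\,-v)$, which makes the angle $\arctan(v/d)$ with $\operatorname{Ran}P$.

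## 4. The bound involving the length of the gap

We keep the notation $\gamma=|\Delta|/2$, $a=\gamma-d$, $v=\|V\|$. In these variables, [1, Theorem 4.1] reads as follows. Its first two cases are due to [8].

**Theorem 2.** *In Theorem 1, replace the assumption $v<\sqrt2\,d$ by $v^2<2\gamma d$. Then $\|P-Q\|\le\sin\theta_*$, where $\theta_*$ is defined as follows.*

*(i) If $v^2\le ad/2$, then $\theta_*=\frac12\arctan(2v/d)$.*

*(ii) If $ad/2<v^2<\gamma^2-a^2$, then*

$$
\theta_*=\frac12\arctan\frac{\gamma v+\sqrt{(\gamma^2-a^2)(a^2+v^2)}}{\gamma^2-a^2-v^2}.
$$

*(iii) If $\gamma^2-a^2\le v^2<2\gamma d$, then $\theta_*=\arctan\sqrt m$, where*

$$
m=1+\frac{v^2-\sqrt{(2\gamma^2-v^2)^2-4a^2\gamma^2}}{2\gamma^2}.
$$

*Proof.* We may assume $v>0$. Step 2 used only $v^2<2\gamma d$, Step 3 works for any $k<1$, and (3)–(9) hold for every $v$. So it suffices to show that the angle $\theta$ of Step 1 is at most $\theta_*$. By (8),

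$$
(s^2-c^2)(\gamma^2-r^2)\le c^2(a^2+v^2-\gamma^2). \tag{10}
$$

In particular $c>0$, and $\theta<\pi/4$ in cases (i) and (ii).

*Case (iii).* The number $m$ satisfies $m<2$ and $(2-m)(m\gamma^2-v^2)=a^2$. Hence, for all real $z$,

$$
m(\gamma^2-z^2)-\big(v^2-2z(z-a)\big)=(2-m)\Big(z-\frac a{2-m}\Big)^2\ge0. \tag{11}
$$

If $r>a$, then (9) and (11) with $z=r$ give $\tan^2\theta\le m$.

Suppose $r\le a$. Taking $z=a$ in (11) gives $m\ge v^2/(\gamma^2-a^2)\ge1$, so we may assume $s\ge c$. Then (10) remains true with $a$ in place of $r$. It yields $\tan^2\theta\le v^2/(\gamma^2-a^2)\le m$.

*Cases (i) and (ii).* Here we derive from (6) the inequality used in [7], and then complete squares. We may assume $\theta>0$, so that $\kappa=\cot2\theta$ is positive and finite.

By (2), $\|Ax_1\|$ is bounded. Along a further subsequence, $\|Ax_1\|\to s\alpha$ with $\alpha\ge\gamma$. Write $b=s\beta$, where $0\le\beta\le v$. Substituting $x=x_0+x_1$ in (6) and taking real parts gives

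$$
c^2\|Lx_1\|^2-s^2\|Lx_0\|^2=(s^2-c^2)\operatorname{Re}\big(\langle Ax_0,Vx_1\rangle+\langle Vx_0,Ax_1\rangle\big)+o(1).
$$

Apply the Cauchy–Schwarz inequality, pass to the limit and divide by $s^2c^2$. The result is $\alpha^2+\beta^2-a^2-v^2\le2\kappa(a\beta+v\alpha)$. With $R=\sqrt{a^2+v^2}<\gamma$, this reads

$$
(\alpha-\kappa v)^2+(\kappa a-\beta)^2\le(1+\kappa^2)R^2. \tag{12}
$$

Dropping the second square gives $\gamma-\kappa v\le R/\sin2\theta$. Equivalently,

$$
h(2\theta)\le R,\qquad\text{where } h(\varphi)=\gamma\sin\varphi-v\cos\varphi .
$$

On $[0,\pi/2]$ the function $h$ increases strictly from $-v$ to $\gamma$. At the point $\varphi$ where $h(\varphi)=R$, the number $\tau=\tan\varphi$ is the positive root of

$$
(\gamma^2-R^2)\tau^2-2\gamma v\tau-a^2=0 .
$$

This root is the fraction displayed in (ii), which proves that case.

In case (i) we have $h(\arctan(a/v))=(\gamma a-v^2)/R\ge R$. Hence $2\theta\le\arctan(a/v)$, and so $\kappa a\ge v\ge\beta$. Now (12) gives

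$$
(\alpha-\kappa v)^2\le(1+\kappa^2)R^2-(\kappa a-v)^2=(a+\kappa v)^2 .
$$

Therefore $d\le\alpha-a\le2\kappa v$, that is, $\tan2\theta\le2v/d$. ∎
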